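\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{On the complex zeros of the partial theta function: separation, monodromy and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{nota}[tm]{Notation}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\maketitle

\begin{abstract}
Let $x_1,x_2,\ldots$ be the zeros of $\theta(q,x):=\sum_{j\geq0}q^{j(j+1)/2}x^j$, $0<|q|<1$, ordered by modulus. Let $\tilde q_1<\tilde q_2<\cdots$ be the positive values of $q$ for which there is a double real zero. We show that these real numbers govern the zeros for all complex $q$. For $|q|<\tilde q_m$ one has $|x_{2m-1}|<|x_{2m}|<\cdots$, and the monodromy group of the zeros over this disk is exactly the symmetric group $S_{2m-1}$. The normalized product of the first $2m-1$ zeros has positive Taylor coefficients and radius of convergence $\tilde q_m$. For every $q$, all multiple zeros have modulus less than $e^{\pi}$, which is the best possible constant, and their multiplicities are bounded by an absolute constant.
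\end{abstract}

\section{Introduction}

For $0<|q|<1$ the {\em partial theta function} $\theta(q,x):=\sum_{j=0}^{\infty}q^{j(j+1)/2}x^j$ is entire of order $0$ in $x$. It occurs in Ramanujan's lost notebook (\cite{AnBe}), in combinatorics and statistical physics (\cite{So}) and in the Hardy--Petrovitch--Hutchinson problem on power series whose sections have only real zeros (\cite{KaLoVi}, \cite{KoSh}). For positive $q$ the following is known, see \cite{KoSh}, \cite{Ko1} and \cite{Ko2}.

\begin{tm}\label{known}
(1) The values of $q\in(0,1)$ for which $\theta(q,.)$ has a multiple real zero form a sequence $\tilde q_1=0.3092\ldots<\tilde q_2=0.5169\ldots<\cdots$. For $q=\tilde q_m$ this zero, denoted by $y_m$, is unique, double and negative.

(2) As $m\to\infty$, $\tilde q_m=1-\pi/2m+o(1/m)$ and $y_m\to-e^{\pi}$.
\end{tm}

\begin{defi}
The {\em spectrum} $\Gamma$ is the set of complex $q$, $0<|q|<1$, for which $\theta(q,.)$ has a multiple zero.
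\end{defi}

Kostov treated negative $q$ in \cite{Ko3}. There he asked whether $\Gamma$ has non-real points and whether, as Sokal had suggested, $\tilde q_1$ is its point nearest to $0$. Both answers are positive (\cite{Ko6}, \cite{Ko4}), and Shapiro \cite{Sh} has shown that $\Gamma$ accumulates at every point of the unit circle.

The structure of the zeros for complex $q$ has been known only in part. All their moduli are distinct for $|q|\leq0.2256$ (\cite{Ko4}) and for $|q|<0.6$, $|\arg q|\geq\pi/4$ (\cite{GaKo}, with numerical minimization). From the $n$th zero on, $n\geq5$, they are separated in modulus when $|q|\leq1-2\pi/(\sqrt3\,n)$ (\cite{Ko6}). Multiple zeros satisfy $|x|\leq8^{11}$ (\cite{Ko5}). The zero set of $\theta$ is connected (\cite{Ko7}), and the monodromy of the zeros is explored numerically in \cite{Sh}. We know of no earlier bound on the multiplicities that is independent of $q$.

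\begin{nota}
We list the zeros of $\theta(q,.)$ with multiplicity so that $|x_1(q)|\leq|x_2(q)|\leq\cdots$. Fix $q_0\in(0,\tilde q_1)$. For $\tilde q_1\leq R\leq1$ we denote by $\mathcal M(R)$ the group of permutations of the zeros of $\theta(q_0,.)$ induced by loops in $\{0<|q|<R\}\setminus\Gamma$. By $S_k$ we denote the group of all permutations of $x_1,\ldots,x_k$.
\end{nota}

Our four theorems are proved, in this order, in Sections~\ref{secsep}--\ref{secmult}.

\begin{tm}\label{tmsep}
Let $m\geq1$ and $k=2m-1$.

(1) If $0<|q|\leq\tilde q_m$ and $q\neq\tilde q_m$, then $|x_k|<|x_{k+1}|<|x_{k+2}|<\cdots$. For $q=\tilde q_m$ one has $x_k=x_{k+1}$.

(2) For $0<|q|<\tilde q_m$ one has $|x_k(q)|\leq|x_k(|q|)|<|x_{k+1}(|q|)|\leq|x_{k+1}(q)|$.

(3) The function $P_m(q):=\prod_{j=1}^{k}(-q^jx_j(q))$ is holomorphic for $|q|<\tilde q_m$, and $P_m(0)=1$. The coefficients of $q,q^2,\ldots$ in $\log P_m$, hence in $P_m$, are positive. The radius of convergence of $P_m$ is $\tilde q_m$.
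\end{tm}

\begin{tm}\label{tmpi}
(1) For $0<|q|<1$, every zero with $|x|\geq e^{\pi}$ is simple, and no other zero has the same modulus.

(2) If $n\geq2$ and $0<|q|\leq e^{-\pi/n}$, then $|x_{j-1}|<|q|^{-j+1/2}<|x_j|$ for all $j\geq n$.

In neither statement can $\pi$ be replaced by a smaller constant.
\end{tm}

\begin{tm}\label{tmmon}
For every $m\geq1$ one has $\mathcal M(\tilde q_m)=S_{2m-1}$. Consequently $\mathcal M(1)$ is the group of all permutations that move finitely many zeros, and the curve $\theta=0$ is irreducible.
\end{tm}

\begin{tm}\label{tmmult}
There is an absolute constant $M$ such that, for all $0<|q|<1$, every zero of $\theta(q,.)$ has multiplicity at most $M$.
\end{tm}

\begin{rems}
(1) For $m=1$, part (1) of Theorem~\ref{tmsep} is a strong form of Sokal's suggestion: all moduli are distinct in the whole disk $|q|<\tilde q_1$. For $m=1$, the positivity of $P_m$ is Sokal's theorem on the leading root \cite{So}.

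(2) The comparison of $\theta$ with the Jacobi theta function by Rouch\'e's theorem is Kostov's method, see \cite{Ko5} and \cite{Ko6}. In \cite{Ko8} he also uses that, for $q>0$, the modulus of the latter function on a circle is least on the negative axis. He estimates the theta function and the remainder separately. We show instead that their {\em ratio} is a series with positive coefficients in each annulus, and this gives exact thresholds. The identity (\ref{sokal}) that we need for it is the one used in \cite{So}.

(3) The connectedness theorem of \cite{Ko7} is obtained by exchanging zeros around real spectral values. What is new in Theorem~\ref{tmmon} is the determination of the groups.

(4) The proof of Theorem~\ref{tmmult} is by compactness and gives no value for $M$. We do not decide whether $M=2$.
\end{rems}

\section{Some facts about $\theta$}

Write $(z)_n:=\prod_{j=0}^{n-1}(1-zq^j)$. By Jacobi's triple product,
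\begin{equation}\label{triple}
\Theta^*(q,x):=\sum_{j\in\mathbb Z}q^{j(j+1)/2}x^j=(q)_\infty(-qx)_\infty(-1/x)_\infty .
\end{equation}
Set $g(q,x):=\theta(q,1/x)$ and $h:=g/(x\Theta^*)$. The terms with $j<0$ in (\ref{triple}) add up to $g/x$, so
\begin{equation}\label{factor}
\theta=\Theta^*-g/x=\Theta^*\cdot(1-h).
\end{equation}
For $\re t>0$ and $A\geq1$ set
$$E(t,A):=\frac{A^2t}{2}-\frac{\pi^2}{2t}+\frac12\log\frac{8\pi}{t}.$$
For real $t$ this function is increasing in $A$. It is also increasing in $t$, because $t\,\partial E/\partial t\geq\pi A-1/2$.

\begin{lm}\label{facts}
(1) For $|x|>1$,
$$h(q,x)=\frac1{(-x)_\infty}\sum_{n\geq0}\frac{q^n}{(q)_n(-q/x)_n}.$$

(2) For $q\in(0,1)$ and $x\leq-1$ one has $1/2<g<1$. If moreover $\Theta^*(q,x)\neq0$, then $|h(q,x/q)|<|h(q,x)|$.

(3) Let $q=e^{-t}$, $x=-e^{\kappa t}$ and $p=e^{-4\pi^2/t}$. Then
\begin{equation}\label{jacobi}
\frac1h=-\sin(\pi\kappa)\,e^{E(t,\kappa+1/2)}\,\frac{\Pi}{g},\qquad
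\Pi:=\prod_{n\geq1}(1-p^n)(1-2p^n\cos2\pi\kappa+p^{2n}).
\end{equation}
If $\kappa$ is a half-integer, then $\Pi=\sum_{n\geq0}p^{n(n+1)/2}$.
\end{lm}

\begin{proof}
(1) Euler's two expansions give
$$\sum_{n\geq0}\frac{q^n}{(q)_n}(-q^{n+1}x)_\infty=\sum_{j\geq0}\frac{q^{j(j+1)/2}x^j}{(q)_j\,(q^{j+1})_\infty}=\frac{\theta(q,x)}{(q)_\infty},$$
that is,
\begin{equation}\label{sokal}
\theta(q,x)=(q)_\infty(-qx)_\infty\sum_{n\geq0}\frac{q^n}{(q)_n(-qx)_n}.
\end{equation}
Replace $x$ by $1/x$ and divide by $x\Theta^*=(q)_\infty(-x)_\infty(-q/x)_\infty$.

(2) The series $g$ is alternating with decreasing terms, so $g<1$. Next, $2g-1=\sum_{n\in\mathbb Z}q^{n^2/2}(q^{1/2}/x)^{|n|}$ is a value of the Poisson integral of the positive function $\sum q^{n^2/2}e^{in\phi}$. Hence $g>1/2$, an inequality also found in \cite{Ko3}. Finally, $\Theta^*(q,x/q)=x\Theta^*(q,x)$ and $(q/x)g(q,x/q)=g(q,x)-1$. Thus $h(q,x/q)/h(q,x)=(g-1)/g\in(-1,0)$.

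(3) Poisson summation gives
$$\Theta^*=\sqrt{8\pi/t}\;e^{(\kappa-1/2)^2t/2-\pi^2/2t}\sum_{n\geq0}(-1)^np^{n(n+1)/2}\sin((2n+1)\pi\kappa).$$
By the triple product the last sum equals $\Pi\sin\pi\kappa$. Multiply by $x/g$.
\end{proof}

\section{Proof of Theorem~\ref{tmsep}}\label{secsep}

\subsection{A comparison principle}

Let $k\geq0$ and $|q|^{-k}<|x|<|q|^{-k-1}$. Set
$$u:=-q^{-k}/x,\qquad v:=-q^{k+1}x.$$
Then $|u|<1$, $|v|<1$ and $uv=q$. One has $-q/x=q^{k+1}u$ and
$$(-x)_\infty=(-1)^{k+1}q^{-k(k+1)/2}u^{-k-1}(u)_{k+1}(v)_\infty.$$
So part (1) of Lemma~\ref{facts} becomes
\begin{equation}\label{positive}
h=(-1)^{k+1}H_k(u,v),\qquad
H_k(u,v):=\frac{q^{k(k+1)/2}u^{k+1}}{(v)_\infty}\sum_{n\geq0}\frac{q^n}{(q)_n(u)_{n+k+1}}.
\end{equation}
As $q=uv$, the function $H_k$ is a power series in $(u,v)$ with non-negative coefficients, convergent in the unit bidisk.

\begin{nota}
For $r\in(0,1)$ and $\kappa\in(k,k+1)$ we set
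$$H(r,\kappa):=|h(r,-r^{-\kappa})|=H_k(r^{\kappa-k},r^{k+1-\kappa}).$$
\end{nota}

\begin{prop}\label{compare}
Let $|q|=r$ and $\kappa\in(k,k+1)$, and let $C$ be the circle $|x|=r^{-\kappa}$.

(1) On $C$ one has $|h(q,x)|\leq H(r,\kappa)$. Equality holds only if $q>0$ and $x<0$.

(2) If $|h(q,.)|<1$ on $C$, then $|x_k(q)|<r^{-\kappa}<|x_{k+1}(q)|$ (here $k\geq1$).
\end{prop}

\begin{proof}
(1) The inequality follows from (\ref{positive}). The series $(1-u)(1-v)H_k$ also has non-negative coefficients. So equality forces $|1-u|=1-|u|$ and $|1-v|=1-|v|$, that is, $u,v>0$.

(2) By (\ref{triple}), the winding number of $\Theta^*$ along $C$ is $k$. By (\ref{factor}), $\theta$ has no zero on $C$ and has the same winding number.
\end{proof}

\begin{lm}\label{radii}
There are numbers $0<r_1<r_2<\cdots<1$ with the following properties.

(1) The minimum of $H(r,.)$ on $(k,k+1)$ is less than, equal to, or greater than $1$ according as $r<r_k$, $r=r_k$ or $r>r_k$.

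(2) For $r<r_k$, the set where $H(r,.)<1$ in $(k,k+1)$ is an interval $(\kappa^-,\kappa^+)$. As $r\to r_k^-$, one has $\kappa^{\pm}-\kappa_0\sim\pm c\sqrt{r_k-r}$ for some $\kappa_0\in(k,k+1)$ and $c>0$.

(3) One has $r_{2m-1}=\tilde q_m$.
\end{lm}

\begin{proof}
By (\ref{positive}), $\partial H/\partial r>0$ and $\partial^2H/\partial\kappa^2>0$, and $H\to\infty$ at both ends of $(k,k+1)$. So the minimum is a continuous, strictly increasing function of $r$. It tends to $0$ as $r\to0$, as one sees by taking $\kappa=k+1/2$. It tends to $\infty$ as $r\to1$, because $H\geq r^{(k+1)(k+2)/2}/(1-r)$. This defines $r_k$ and gives (1) and (2). Part (2) of Lemma~\ref{facts} says that $H(r,\kappa+1)<H(r,\kappa)$, so $r_k<r_{k+1}$.

The function $\theta(r,.)$ is positive on $[-1,\infty)$. At the points $-r^{-k}$ it equals $-g/x>0$. Between $-r^{-k-1}$ and $-r^{-k}$ its zeros are the solutions of $(-1)^{k+1}H=1$. Hence it has a multiple real zero exactly when $r=r_k$ with $k$ odd, which proves (3).
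\end{proof}

Proposition~\ref{compare} and Lemma~\ref{radii} show that
\begin{equation}\label{gaps}
|x_k|<|x_{k+1}|<|x_{k+2}|<\cdots\qquad\text{for }0<|q|<r_k .
\end{equation}
So in this punctured disk the zeros $x_j$, $j>k$, are holomorphic functions of $q$. The coefficients of $\prod_{j\leq k}(x-x_j)$ are holomorphic too. The points of $\Gamma$ in the disk are the zeros of the discriminant of this polynomial, and there are none with $|q|<r_1$. Thus $\Gamma$ is discrete.

\subsection{Completion of the proof}

Let $k=2m-1$. For $|q|<\tilde q_m$, part (1) of the theorem is (\ref{gaps}). Suppose that $|q|=\tilde q_m$ and $q\neq\tilde q_m$. By the equality case of Proposition~\ref{compare}, $|h|<1$ on the circle $|x|=|q|^{-\kappa_0}$, so $|x_k|<|x_{k+1}|$. The other inequalities hold because $|q|<r_{k+1}$.

For $|q|=r<\tilde q_m$, Proposition~\ref{compare} gives $|x_k(q)|\leq r^{-\kappa^-}$ and $|x_{k+1}(q)|\geq r^{-\kappa^+}$. As $k$ is odd, the numbers $-r^{-\kappa^{\pm}}$ are zeros of $\theta(r,.)$. By the equality case they are the only zeros on their circles. Hence
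\begin{equation}\label{realzeros}
x_k(r)=-r^{-\kappa^-},\qquad x_{k+1}(r)=-r^{-\kappa^+}.
\end{equation}
This proves part (2). Letting $r\to\tilde q_m$ completes part (1).

For part (3) we use the standard Wiener--Hopf computation. Let $|q|$ be small, and let $C$ be the circle $|x|=|q|^{-k-1/2}$. If $f$ has winding number $0$ along $C$, denote by $\langle f\rangle$ the exponential of the mean value of $\log f$ on $C$. The product $\theta=\prod(1-x/x_j)$ and formula (\ref{triple}) give
$$\langle\theta/x^k\rangle=\prod_{j\leq k}(-1/x_j),\qquad\langle\Theta^*/x^k\rangle=q^{k(k+1)/2}(q)_\infty.$$
The mean value on $C$ of a series $f(u,v)$ is its diagonal $D[f]$, the sum of its terms in $(uv)^i=q^i$. As $h=H_k$, equation (\ref{factor}) yields
$$\log P_m=\log\frac1{(q)_\infty}+\sum_{n\geq1}\frac1nD[H_k^n].$$
Both summands vanish at $q=0$. The first has positive coefficients and the second has non-negative ones.

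By the remarks after (\ref{gaps}), $P_m$ is holomorphic for $|q|<\tilde q_m$, while $P_m\,x_{k+1}$ is holomorphic and non-zero for $0<|q|<r_{k+1}$. By (\ref{realzeros}) and part (2) of Lemma~\ref{radii}, $x_{k+1}$ has a square root singularity at $\tilde q_m<r_{k+1}$. Therefore so does $P_m$. \qed

\section{Proof of Theorem~\ref{tmpi}}\label{secpi}

Let $|q|=r=e^{-t}$. In (\ref{jacobi}) with $\kappa=k+1/2$ one has $\Pi>1$ and $0<g<1$. Hence $H(r,k+1/2)<e^{-E(t,k+1)}$, and for $k\geq1$
\begin{equation}\label{criterion}
E(t,k+1)\geq0\quad\Longrightarrow\quad r<r_k\ \text{ and }\ |x_k|<r^{-k-1/2}<|x_{k+1}|.
\end{equation}
As $E(\pi/n,n)=\frac12\log8n>0$, part (2) follows from the monotonicity of $E$.

If $t\geq3/2$, then $E(t,2)\geq E(3/2,2)>0$. So $r<r_1$, and all moduli are distinct by (\ref{gaps}). If $t<3/2$, let $k\geq1$ be the largest integer with $(k+1/2)t\leq\pi$. Then $(k+1)t>\pi-t/2$, so
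$$2E(t,k+1)>\log\frac{8\pi}t+\frac t4-\pi\geq\log\frac{16\pi}3+\frac38-\pi>0.$$
By (\ref{criterion}), $r<r_k$ and $|x_k|<e^{\pi}$. Now (\ref{gaps}) gives part (1).

For $q=\tilde q_m$ one has $x_{2m-1}=x_{2m}=y_m$. So the optimality of both constants follows from part (2) of Theorem~\ref{known}. \qed

\section{Proof of Theorem~\ref{tmmon}}\label{secmon}

\subsection{An arc of zeros}

The next proposition joins $x_k$ to an earlier zero without leaving the disk $|q|<r_k$.

\begin{prop}\label{arc}
Let $k\geq3$ be odd. There are numbers $k-1<\kappa_1<k-1/2<\kappa_2<k$ and a continuous complex function $t(\kappa)$ on $[\kappa_1,\kappa_2]$, real analytic in the interior, such that
$$\theta(e^{-t(\kappa)},-e^{\kappa t(\kappa)})=0,\qquad|e^{-t(\kappa)}|<r_k,\qquad\re t(\kappa_1),\ \re t(\kappa_2)>\pi/k .$$
\end{prop}

\begin{proof}
For $\kappa\in[k-1,k]$ set $A:=\kappa+1/2\geq5/2$ and $t=(\pi/A)e^{\omega}$. Here $\omega=\lambda+i\psi$ runs over the rectangle
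$$3/4\leq e^{\lambda}\leq3/2,\qquad0\leq\psi\leq\pi/6 .$$
By (\ref{jacobi}), $1/h=-\sin(\pi\kappa)e^{F}$, where
$$F=E(t,A)+\delta=\pi A\sinh\omega+\tfrac12\log8A-\omega/2+\delta,\qquad\delta:=\log\Pi-\log g.$$
Since $\sin\pi\kappa>0$ on $(k-1,k)$, we obtain a zero of $\theta$ by solving
\begin{equation}\label{solve}
F=i\pi-\log\sin\pi\kappa .
\end{equation}

{\em The error term.} In the rectangle one has $A\re t>2.04$, $|t|\leq(2/\sqrt3)\re t$ and $|p|<e^{-18}$. Also $g=\sum_{n\geq0}(-1)^ne^{-e_nt}$, where $e_n=n\kappa+n(n+1)/2\geq nA$. Hence
$$|g-1|\leq\sum_{n\geq1}e^{-2.04n}<0.15,\qquad
\Big|\frac{\partial g}{\partial\omega}\Big|\leq\frac2{\sqrt3}\sum_{n\geq1}2.04\,n\,e^{-2.04n}<0.41.$$
The function $\log\Pi$ and its derivative in $\omega$ are less than $10^{-5}$ in modulus. Therefore $|\delta|<0.165$ and $|\partial\delta/\partial\omega|<1/2$.

{\em Solution of (\ref{solve}).} Write $F':=\partial F/\partial\omega$. Then $\re F'>\pi A\sqrt3/2-1>0$. For $\psi=0$ one has $\im F=0$. For $\psi=\pi/6$ one has
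$$\im F>5\pi/4-\pi/12-0.165>\pi.$$
So the equation $\im F=\pi$ defines a real analytic function $\psi(\lambda,\kappa)$. Along its graph, $\re F$ has the positive $\lambda$-derivative $|F'|^2/\re F'$. On the left side of the rectangle $\sinh\lambda=-7/24$, so
$$\re F<-0.79A+\tfrac12\log8A+0.31<0.$$
On the right side $\re F>0$. Let $\Phi(\kappa)>0$ be the value of $\re F$ at the right end of the graph. It is continuous on $[k-1,k]$.

Let $(\kappa_1,\kappa_2)$ be the component containing $k-1/2$ of the set where $-\log\sin\pi\kappa<\Phi(\kappa)$. For $\kappa\in[\kappa_1,\kappa_2]$, equation (\ref{solve}) has a unique solution in the rectangle. This solution is continuous in $\kappa$, and real analytic in the interior of the interval. At $\kappa_1$ and $\kappa_2$ one has $e^{\lambda}=3/2$, so $\re t\geq3\sqrt3\,\pi/(4k+2)>\pi/k$.

{\em The arc lies over the disk $|q|<r_k$.} Let $t$ solve (\ref{solve}), and set $s:=\re t$. From $\im F=\pi$ we get
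$$A\sin\psi\leq1+1/12+0.165/\pi<1.136.$$
Using $As>2.04$ and $A\leq k+1/2$ we find
\begin{align*}
E(s,k+1)-\re E(t,A)&=\frac s2\big((k+1)^2-A^2\big)-\frac{\pi^2\sin^2\psi}{2s}-\frac12\log\cos\psi\\
&\geq\frac{1.02(k+3/4)-3.13}{k+1/2}>0.19 .
\end{align*}
Moreover $\re E(t,A)>-0.165$, because $\re F\geq0$. Thus $E(s,k+1)>0$, and $e^{-s}<r_k$ by (\ref{criterion}).
\end{proof}

\subsection{Completion of the proof}

We show by induction that $\mathcal M(r_k)=S_k$ for every $k\geq1$. By (\ref{gaps}), $\mathcal M(r_k)\subset S_k$, which settles the case $k=1$. Let $k\geq2$ and suppose that $\mathcal M(r_{k-1})=S_{k-1}$. A subgroup of $S_k$ that contains $S_{k-1}$ and moves $x_k$ equals $S_k$. So it suffices to show that $\mathcal M(r_k)$ moves $x_k$.

Suppose that it does not. Then the function $x_k$, holomorphic for $0<|q|<r_{k-1}$, continues to a single-valued function $X$ on $\{0<|q|<r_k\}\setminus\Gamma$. Its value is always one of the first $k$ zeros, so it is bounded near the points of $\Gamma$. Hence $X$ is holomorphic for $0<|q|<r_k$.

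If $k$ is even, this contradicts the square root singularity of $x_k$ at $r_{k-1}=\tilde q_{k/2}$.

If $k$ is odd, consider the arc of Proposition~\ref{arc} and set $q(\kappa):=e^{-t(\kappa)}$. The zero $-e^{\kappa t(\kappa)}$ has modulus $|q(\kappa)|^{-\kappa}$. Near both ends of the arc $|q|<e^{-\pi/k}<r_{k-1}$. There part (2) of Theorem~\ref{tmpi} shows that $X=x_k$ is the only zero with $|q|^{-k+1/2}<|x|<|q|^{-k-1/2}$. Hence $X(q(\kappa))=-e^{\kappa t(\kappa)}$ for $\kappa$ close to $\kappa_2$. By analyticity this equality holds on the whole arc. At $\kappa_1<k-1/2$ it gives $|X|<|q|^{-k+1/2}$, a contradiction.

Thus $\mathcal M(\tilde q_m)=\mathcal M(r_{2m-1})=S_{2m-1}$. Every loop lies in some disk $|q|<\tilde q_m$, so $\mathcal M(1)=\bigcup_kS_k$. This group is transitive. Therefore the part of the curve $\theta=0$ lying over the complement of $\Gamma$ is a connected manifold. It is dense in the curve, so the curve is irreducible. \qed

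\section{Proof of Theorem~\ref{tmmult}}\label{secmult}

\subsection{Reduction to a model problem}

We first approximate $q$ by a root of unity and apply Poisson summation. This treatment of theta sums goes back to Hardy and Littlewood \cite{HaLi}.

\begin{defi}
A {\em datum} consists of numbers $\sigma=\sigma_1+i\sigma_2$, $\zeta$, $\eta\in(0,1]$ and a sequence $(c_j)_{j\in\mathbb Z}$ with $|c_j|=1$. With $\alpha:=\re\zeta$, we require that
$$0<\sigma_1\leq\eta^2,\qquad0\leq\sigma_2\leq\eta,\qquad\alpha\geq-\eta,\qquad|\im\zeta|\leq1/2,$$
and that at least one of the equalities $\sigma_1=\eta^2$, $\alpha=-\eta$ holds. We set $w_j:=\zeta+ij$ and, for $k\geq1$,
$$W_k(\sigma,w):=\int_0^\infty y^ke^{-\sigma y^2/2+wy}\,dy,\qquad\mu_k:=\sum_{j\in\mathbb Z}c_jW_k(\sigma,w_j).$$
\end{defi}

\begin{lm}\label{reduction}
If $\theta(q,.)$ has a zero of multiplicity greater than $N\geq1$, then there is a datum with $\mu_1=\cdots=\mu_N=0$.
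\end{lm}

\begin{proof}
Write $q=e^{-t}$, and write the zero as $x=e^{z+t/2}$. Then
$$\sum_{n\geq0}n^ke^{-tn^2/2+nz}=0\qquad\text{for }k\leq N.$$
Section~\ref{secpi} shows that $\re t<3/2$. Also $|x|>1/2$, since $|\theta-1|<1$ for $|x|\leq1/2$. So $\varepsilon:=\max(\sqrt{\re t},-\re z)<2$. By Dirichlet's theorem there are coprime integers $a,b$ with
$$1\leq b\leq2\pi/\varepsilon,\qquad|\im t-2\pi a/b|\leq\varepsilon/b.$$
Set $s:=t-2\pi ia/b$. After complex conjugation if necessary, $\im s\geq0$.

One has $e^{-tn^2/2}=\chi(n)e^{-sn^2/2+\pi ian}$, where $\chi(n):=e^{-\pi ian(n+b)/b}$ has period $b$. Since $\chi(n+l)\overline{\chi(n)}=\chi(l)e^{-2\pi ianl/b}$, the autocorrelations of $\chi$ vanish for $l\not\equiv0 \pmod b$. Hence
$$\chi(n)=b^{-1/2}\sum_{j\bmod b}c_je^{2\pi ijn/b},\qquad|c_j|=1.$$
Extend $(c_j)$ periodically. Apply Poisson summation to the function equal to $\nu^ke^{-s\nu^2/2+(z+\pi ia)\nu}$ for $\nu\geq0$ and to $0$ for $\nu<0$. This is legitimate for $k\geq1$, because the function is continuous and rapidly decreasing and its Fourier transform decays quadratically. The substitution $\nu=by/2\pi$ gives $\mu_k=0$ with
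$$\sigma=sb^2/4\pi^2,\qquad\zeta=(z+\pi ia)b/2\pi,\qquad\eta=\varepsilon b/2\pi .$$
A shift of the index $j$ achieves $|\im\zeta|\leq1/2$. The other conditions follow from the choice of $\varepsilon$, $a$ and $b$.
\end{proof}

\subsection{Endpoint terms and Gaussian terms}

Below, $C$ and $C_k$ denote constants that do not depend on the datum. One has $W_k(\sigma,w)=\sigma^{-(k+1)/2}V_k(w/\sqrt\sigma)$, where $V_k:=W_k(1,.)$ is the $k$th derivative of the transcendental entire function $V_0(\xi)=\int_0^\infty e^{-y^2/2+\xi y}dy$. Rotating the ray of integration by at most $3\pi/16$ and applying Watson's lemma, we get
$$V_k(-\xi)\sim k!\,\xi^{-k-1}\qquad\text{as }\xi\to\infty,\quad|\arg\xi|\leq5\pi/8.$$

Let $J:=\{j:\re(e^{-\pi i/8}w_j)>0\}$. For $j\in J$ write $\int_0^\infty=\int_{-\infty}^\infty-\int_{-\infty}^0$. Since $0\leq\arg\sqrt\sigma<\pi/4$, the asymptotic formula applies to each remaining integral over a half-line. We obtain
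\begin{equation}\label{split}
\mu_k=\sum_{j\in\mathbb Z}c_jR_{k,j}+\sigma^{-k}\sum_{j\in J}c_jB_j\,\mathbb E(w_j+\sqrt\sigma Z)^k,\qquad B_j:=\sqrt{2\pi/\sigma}\;e^{w_j^2/2\sigma}.
\end{equation}
Here $Z$ is a standard normal variable, and the endpoint terms $R_{k,j}$ satisfy
\begin{equation}\label{endpoint}
|R_{k,j}|\leq C_k(|w_j|+|\sigma|^{1/2})^{-k-1},\qquad R_{k,j}\sim k!(-w_j)^{-k-1}\ \text{ as }w_j/\sqrt\sigma\to\infty .
\end{equation}

Set $\beta^*:=\alpha\sigma_2/\sigma_1$ and $w^*:=\alpha+i\max(\beta^*,0)$.

\begin{lm}\label{decay}
Let $J'$ be $J$ or $J\setminus\{0\}$, and let $j_0$ maximize $|B_j|$ on $J'$. Then $|w_{j_0}-w^*|\leq4$, and
$$|B_j|\leq Ce^{-|j-j_0|/2}|B_{j_0}|\qquad\text{for }j\in J'.$$
If $\alpha>0$ and $|w^*|\geq4$, then $|B_{j_0}|\geq e^{|w^*|^2/4-4}$.
\end{lm}

\begin{proof}
One has $|B_j|=|2\pi/\sigma|^{1/2}e^{\varphi(\im w_j)/2}$, where
$$\varphi(\beta):=\frac{\alpha^2}{\sigma_1}-\frac{\sigma_1}{|\sigma|^2}(\beta-\beta^*)^2.$$
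If $\alpha>0$, then $\beta^*\geq0$ and $J$ contains all $j$ with $\im w_j\geq0$. So $\im w_{j_0}$ is within $2$ of $\beta^*$. If $\alpha\leq0$, then $\beta^*\leq0$ and $J=\{j:\im w_j>|\alpha|\cot(\pi/8)\}$. So $j_0=\min J'$ and $0<\im w_{j_0}<4$. This proves the first claim.

If $\sigma_1=\eta^2$, then $\sigma_1/|\sigma|^2\geq1/2$, so $|\varphi'(\beta)|\geq|\beta-\beta^*|$. If $\alpha=-\eta$, then for $\beta\geq1$ one has
$$-\varphi'(\beta)=2(\sigma_1\beta+\sigma_2\eta)/|\sigma|^2\geq2.$$
In both cases $|B_j|$ drops by a factor of at least $e^{1/2}$ at each step in $J'$ away from $j_0$, apart from a bounded number of steps. This proves the second claim.

If $\alpha>0$, then $\sigma_1=\eta^2$ and $\alpha^2/\sigma_1=\sigma_1|w^*|^2/|\sigma|^2$. Hence $\varphi(\im w_{j_0})\geq(|w^*|^2-16)/2$ when $|w^*|\geq4$. As $|\sigma|\leq\sqrt2$, the last claim follows.
\end{proof}

\subsection{Completion of the proof}

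Suppose that the multiplicities are unbounded. By Lemma~\ref{reduction} there is a sequence of data along which, for each $k\geq1$, eventually $\mu_k=0$. All limits below are taken along this sequence, with $k$ fixed. By a diagonal argument we may assume that each of the countably many quantities considered has a finite or infinite limit. Limits are marked by the index $\infty$, except that we keep the notation $c_j$.

Once $J'$ is chosen, set $\gamma_d:=\lim c_{j_0+d}B_{j_0+d}/B_{j_0}$, where the quotient is replaced by $0$ if $j_0+d\notin J'$. Then $|\gamma_0|=1$ and $|\gamma_d|\leq Ce^{-|d|/2}$. We use the following fact.

\medskip
$(*)$ {\em If a sequence $(\gamma'_d)$ decays exponentially and $\sum\gamma'_dP(id)=0$ for all polynomials $P$, then all $\gamma'_d$ vanish.}
\medskip

Indeed, the function $\sum\gamma'_de^{idy}$ is analytic on $\mathbb R$ and vanishes to infinite order at $0$.

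\medskip
{\em Case 1: $w^*\to\infty$.} Then $\alpha>0$. Take $J'=J$, and let $P$ be a polynomial. Expand
$$YP(Y-w_{j_0})=\sum_{k\geq1}b_kY^k,\qquad b_k=O(|w^*|^{\deg P}).$$
Eventually $\sum b_k\sigma^k\mu_k=0$. By (\ref{endpoint}), $|\sigma|^k\sum_j|R_{k,j}|\leq C_k$. So (\ref{split}) gives
$$\sum_{j\in J}c_jB_j\,\mathbb E\big[(w_j+\sqrt\sigma Z)\,P(i(j-j_0)+\sqrt\sigma Z)\big]=O(|w^*|^{\deg P}).$$
Divide by $B_{j_0}w_{j_0}$ and use Lemma~\ref{decay}. In the limit,
$$\sum_d\gamma_d\,\mathbb EP(id+\sqrt{\sigma_\infty}Z)=0.$$
The map $P\mapsto\mathbb EP(\,.+\sqrt{\sigma_\infty}Z)$ preserves leading terms, so it is a bijection on polynomials. This contradicts $(*)$.

In the remaining cases $w^*$ is bounded, hence so are $\zeta$ and $j_0$.

\medskip
{\em Case 2: $\sigma_\infty\neq0$.} Then $\eta_\infty>0$, so $\re\sigma_\infty>0$ or $\re\zeta_\infty<0$. Two integrations by parts give $W_k(\sigma,w_j)=O(1/(1+j^2))$, uniformly along the sequence and locally uniformly in $\zeta$. Consider
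$$\Psi(\xi):=\sum_jc_jW_1(\sigma_\infty,\xi+ij).$$
This function is holomorphic in $\mathbb C$ if $\re\sigma_\infty>0$, and in the left half-plane otherwise. Its derivatives at $\zeta_\infty$ are $\Psi^{(k-1)}(\zeta_\infty)=\lim\mu_k=0$. Hence $\Psi\equiv0$.

Integrate $\Psi(-1+i\beta)$ against the Fourier transform of a test function $\phi\in C_0^\infty(0,\infty)$. This gives
$$\sum_jc_j\int_0^\infty ye^{-\sigma_\infty y^2/2-y}\phi(y)e^{ijy}\,dy=0.$$
So the periodic distribution $\sum c_je^{ijy}$ vanishes on $(0,\infty)$, hence everywhere. This contradicts $|c_j|=1$.

\medskip
{\em Case 3: $\sigma\to0$.} Call a family of quantities $(T_k)_{k\geq1}$ a {\em block of scale $\rho$} if
$$T_k=\tau\rho^k(m_k+o(1)).$$
Here $\tau\neq0$ and $\rho\neq0$ depend on the datum, while the constants $m_k$ do not, and $m_k\neq0$ for infinitely many $k$. We split $\mu_k$ into blocks.

Take $J'=J$ if $\zeta_\infty\neq0$, and $J'=J\setminus\{0\}$ if $\zeta_\infty=0$. Then $w:=\lim w_{j_0}\neq0$. The Gaussian terms of (\ref{split}) with $j\in J'$ add up to
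$$B_{j_0}\sigma^{-k}\Big(\sum_d\gamma_d(w+id)^k+o(1)\Big).$$
This is a block of scale $1/\sigma$. Indeed, if the inner sum vanished for all $k\geq k_0$, then $(*)$ applied to $\gamma_d(w+id)^{k_0}$ would give $\gamma_0w^{k_0}=0$. The rest of $\mu_k$ is described by (\ref{endpoint}) in one of three ways.

(a) Suppose that $\zeta_\infty\neq0$. The rest tends to $k!\sum c_j(-\zeta_\infty-ij)^{-k-1}$. This is the $(k-1)$st derivative at $\zeta_\infty$ of $\sum c_j(\xi+ij)^{-2}$, a function that has poles and so is not a polynomial. We get a block of scale $1$.

(b) Suppose that $\zeta\to0$ and that $\zeta/\sqrt\sigma$ has a finite limit $\xi$. The rest is
$$c_0W_k(\sigma,\zeta)+O(1)=c_0\sigma^{-(k+1)/2}\big(V_0^{(k)}(\xi)+o(1)\big),$$
a block of scale $\sigma^{-1/2}$.

(c) Suppose that $\zeta\to0$ and $\zeta/\sqrt\sigma\to\infty$. The endpoint terms add up to $c_0(-\zeta)^{-k-1}(k!+o(1))$, a block of scale $-1/\zeta$. If $0\in J$, there is also the Gaussian term $c_0B_0(\zeta/\sigma)^k(1+o(1))$, a block of scale $\zeta/\sigma$.

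Thus $\mu_k$ is a sum of two or three blocks, and the ratio of any two of their scales tends to $0$ or $\infty$. Consider two of the blocks, with $\rho'/\rho\to\infty$. If $\lim|\tau'\rho'^k/\tau\rho^k|$ is positive for one value of $k$, then it is infinite for all larger ones. So this limit is either $0$ for all $k$, or $\infty$ for all large $k$.

Consequently there is one block whose factor $\tau\rho^k$ dominates those of the other blocks for every large $k$. Divide the equality $\mu_k=0$ by this factor and pass to the limit. We find that for this block $m_k=0$ for all large $k$, contrary to the definition of a block. \qed

\end{document}
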